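# Convergent expansion of the Instantaneous Normal Modes spectrum of a liquid in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We compute the spectrum of the Hessian of a classical liquid in any dimension, without factorization or closure approximations. At any density, the spectrum seen with any finite resolution is a convergent series in the static correlation functions. For soft spheres at low density the expansion converges pointwise, and the spectrum is analytic, outside a central band that shrinks to zero with the density. We also obtain the exact asymptotic form of the stable and unstable tails.*

Over short times the motion of a liquid is governed by the curvature of the potential energy at its current configuration. The Instantaneous Normal Modes (INM) approach builds on this observation [1]. Its basic input is the equilibrium spectrum of the Hessian. The positive eigenvalues give vibrational frequencies, and the negative ones have long been used to discuss diffusion and the glass transition. This spectrum is hard to compute because all the matrix elements depend on the same positions, which are themselves correlated.

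The early analytic theories relied on a Gaussian closure [2]. Cavagna, Giardina and Parisi [3] removed it for one-dimensional soft spheres at low density and obtained an integral equation for the spectrum. They assumed, however, that the couplings of different pairs are independent. Such ensembles have since been treated rigorously [4], but they describe a tree rather than Euclidean space. The theory of Euclidean random matrices keeps the geometry and provides formal expansions at low and high density [5], while later treatments of realistic liquids rest on further approximations [6]. The limiting spectrum and its moments are known rigorously for independent points and kernels of finite range [7]. To our knowledge, no expansion of the INM spectrum of an interacting liquid has been shown to converge.

In this letter we prove three results for the full Boltzmann distribution in any dimension $d$.

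- Eq. (11) gives the whole spectrum, at any density and with arbitrarily fine resolution.
- Eqs. (17) and (18) give the low density soft-sphere spectrum pointwise outside a central band, to all orders and with an error bound. They show that the independence assumption of [3] is correct at first order and fails at the second.
- Eq. (22) gives both tails, including their prefactors.

All three follow from a new tree bound on the resolvent.

We place the particles in a box $\Omega\subset\mathbb R^d$, with energy $U=\sum_{i<j}V(x_i-x_j)$, activity $z$ and inverse temperature $\beta$. The Hessian is a sum over bonds $e=ij$, of length $r_e$:

$$
A=\sum_e L_e,\qquad L_{ij}=(\delta_i-\delta_j)(\delta_i-\delta_j)^T\otimes h(x_i-x_j),\qquad h=\nabla\nabla V. \tag{1}
$$

We make two assumptions. First, $V$ is even and $C^2$ away from the origin, and $\|h(x)\|=O(|x|^{-p})$ at infinity for some $p>d$. Then

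$$
\eta(a)=\sup_{|x|\ge a}\,(|x|/a)^p\,\|h(x)\| \tag{2}
$$

is finite for every $a>0$. Second, the $n$-particle correlation functions obey $\rho_n^\Omega\le\xi^n$, with $\xi$ independent of $\Omega$. This holds with $\xi=z$ if $V\ge0$. It also holds at every $z$ and $\beta$ for superstable, lower regular potentials, such as the Lennard-Jones one [8]. For soft spheres, $V=|x|^{-m}$ with $m>d$, we have $p=m+2$ and $\eta(a)=m(m+1)a^{-p}$.

Let $\mu_\Omega=\langle\sum_\alpha\delta_{\lambda_\alpha}\rangle/d|\Omega|$ be the mean eigenvalue distribution per unit volume. For a function $f$ and distinct points $X=(x_0,\dots,x_k)$, we define the connected part

$$
f^c(X)=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\,\frac1d\,{\rm tr}\,[f(A_S)]_{00}. \tag{3}
$$

Here $A_S$ is the Hessian of the particles $\{0\}\cup S$ alone, and $[\cdot]_{00}$ is the $d\times d$ block of particle $0$. By inclusion-exclusion, $d^{-1}{\rm tr}[f(A)]_{00}$ is the sum of $f^c$ over all the subsets of particles that contain particle $0$. Summing over the choice of this particle and averaging, we get

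$$
\int f\,d\mu_\Omega=\sum_{k\ge0}\frac1{k!}\int f^c(X)\,\bar\rho^{\,\Omega}_{k+1}(X)\,dX \tag{4}
$$

whenever the right side converges absolutely. From now on $x_0=0$ and $dX=dx_1\cdots dx_k$, and $\bar\rho^{\,\Omega}_{k+1}(X)=|\Omega|^{-1}\int\rho^\Omega_{k+1}(X+y)\,dy$.

Expansions of this form are well known [5,9]. The problem is their convergence, since the couplings are unbounded, have infinite range and, for $d>1$, have both signs. Let $R_\zeta(s)=1/(s-\zeta)$. Fix $\gamma=(p+d)/2$, and put

$$
\tau_a(X)=\sum_T\prod_{e\in T}(1+r_e/a)^{-\gamma},
$$

where $T$ runs over the trees spanning $X$. The estimate we need is the following analogue of the tree-graph bound of the Mayer expansion [10]. The letter $C$ denotes a constant that may change from line to line, and here it depends only on $d$ and $p$.

*Let $\eta\ge\eta(a)$, and let $\zeta$ be at distance at least $\eta>0$ from the spectrum of every partial sum of the matrices $L_e$ of $X$. This is the case, in particular, if $|{\rm Im}\,\zeta|\ge\eta$. Then*

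$$
|R_\zeta^c(X)|\le\frac2\eta\,C^k\,\tau_a(X). \tag{5}
$$

The case $k=0$ is immediate, and we prove the others in three steps. We measure lengths in units of $a$ and eigenvalues in units of $\eta$, so that $\|h(x)\|\le|x|^{-p}$ for $|x|\ge1$. We set $\delta=(p-\gamma)/2$ and $\epsilon=2^{-p-2}(2^\delta-1)<1$.

The first step is to separate the bonds that can be treated perturbatively. The scale $l_e$ of a bond $e=ij$ is the least integer $l\ge0$ with $r_e\le2^l$. Let $n_i(l)$ be the number of points of $X$ within distance $2^l$ of $x_i$, including $x_i$, and define

$$
N_e=\max\{n_i(l_e),n_j(l_e)\},\qquad t_e=\epsilon\,2^{(p-\delta)l_e}/N_e,\qquad q_e=\max\{0,\lfloor\log_2t_e\rfloor\}.
$$

We call $e$ weak if $q_e\ge1$ and strong otherwise. This classification is made once for the whole of $X$, and is kept for all the subsets $S$ in (3).

A weak bond has $l_e\ge1$, so that $\|h_e\|\le2^p2^{-pl_e}$. At most $n_i(l)$ bonds of scale $l$ meet at particle $i$. Therefore

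$$
\sum_{j:\ ij\ {\rm weak}}2^{q_{ij}}\|h_{ij}\|\le\epsilon\,2^p\sum_{l\ge1}2^{-\delta l}=\frac14. \tag{6}
$$

In the second step we multiply each weak $L_e$ by $u^{q_e}$, with $u$ complex and $|u|\le2$. Let $\Phi(u)$ be the resulting value of (3) for $f=R_\zeta$, so that $\Phi(1)=R^c_\zeta(X)$. By (6), the block row sums and column sums of the weak part of $A_S$ are at most $1/2$, and hence so is its norm. The strong part is real symmetric and its resolvent has norm at most $1$. Thus $\Phi$ is analytic in the disc, and $|\Phi|\le2^{k+1}$.

Now regard the multipliers of the weak bonds as independent variables, and expand $\Phi$ in them. The coefficient of a monomial can be computed after deleting the weak bonds that do not occur in it. Suppose that the remaining bonds do not connect some particle $j$ to $0$. Then the $00$ block does not depend on whether $j\in S$, and the alternating sum (3) vanishes.

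Hence the bonds of every surviving monomial, together with the strong ones, contain a spanning tree. It follows that $\Phi$ vanishes at $u=0$ to order at least $Q=\min_T\sum_{e\in T}q_e$. The Schwarz lemma and the inequality $2^{q_e}\ge t_e/2$ give, for a minimizing tree $T$,

$$
|\Phi(1)|\le2^{k+1}2^{-Q}\le C^k\prod_{e\in T}N_e\,2^{-(p-\delta)l_e}. \tag{7}
$$

The third step removes the factors $N_e$. These are large only in crowded regions, where many trees have comparable weight. We root $T$ at $0$ and order the particles so that parents precede their children. For $i\ne0$, let $l_i$ and $N_i$ refer to the bond from $i$ to its parent.

For each $l$ we tile space with cubes of side $2^l$. A group $g$ consists of the particles $i\neq0$ that have $l_i=l$ and lie in one such cube. Let $n_g$ be its size, and let $\bar N_g$ be the number of points of $X$ within distance $2^{l+1}$ of the cube. Then $N_i\le\bar N_g$ for $i\in g$, and the $\bar N_g$ of any one scale add up to at most $6^d(k+1)$. We apply $y^n\le n!\,e^y$ with $y=2^{-\delta l}\bar N_g$ and $n=n_g$. Since $\sum_l2^{-\delta l}$ is finite, this gives

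$$
\prod_iN_i\le C^k\prod_gn_g!\,\prod_i2^{\delta l_i}.
$$

As $p-2\delta=\gamma$, Eq. (7) becomes

$$
|\Phi(1)|\le C^k\prod_gn_g!\,\prod_i2^{-\gamma l_i}. \tag{8}
$$

On the other hand, the $n$-th member of a group of scale $l$ has at least $n$ predecessors within distance $(1+\sqrt d)2^l$. These are the earlier members of the group and the parent of its first member. Attaching each $i\ne0$ to any predecessor produces a spanning tree, and different choices produce different trees. Thus

$$
\tau_1(X)\ge\prod_{i\ne0}\ \sum_{j\ {\rm before}\ i}(1+r_{ij})^{-\gamma}\ge(2+\sqrt d)^{-\gamma k}\prod_gn_g!\,\prod_i2^{-\gamma l_i}.
$$

Together with (8), this proves (5).

There are $(k+1)^{k-1}\le e^kk!$ spanning trees. Each of them can be integrated bond by bond, because $\gamma>d$. So there is a constant $K=K(d,p)$ such that, for $|{\rm Im}\,\zeta|\ge\eta\ge\eta(a)$,

$$
\frac1{k!}\int|R^c_\zeta(X)|\,dX\le\frac2\eta\,(Ka^d)^k. \tag{9}
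$$

We can now take the thermodynamic limit. Choose a sequence of boxes along which every $\bar\rho^{\,\Omega}_n$ has a weak-$*$ limit $\rho_n$. Such sequences exist because $\bar\rho^{\,\Omega}_n\le\xi^n$. We write $\rho=\rho_1$ for the density and assume that it is positive. If $K\xi a^d<1$ and $|{\rm Im}\,\zeta|\ge\eta(a)$, then (4), (9) and dominated convergence show that $\int R_\zeta\,d\mu_\Omega$ tends to

$$
G(\zeta)=-\frac\rho\zeta+\sum_{k\ge1}\frac1{k!}\int R^c_\zeta\,\rho_{k+1}\,dX. \tag{10}
$$

Hence $\mu_\Omega$ converges vaguely to a measure $\mu$ with Stieltjes transform $G$. Since $a$ can be arbitrarily small, (9) also gives $-i\eta G(i\eta)\to\rho$ as $\eta\to\infty$. No mass is lost, and the convergence is weak. The INM spectrum is the probability measure $\mu/\rho$. We denote its density by $D(\lambda)$ wherever it exists.

Let $f$ be the normalized Gaussian with centre $\lambda$ and width $\sigma$. Then $D_\sigma(\lambda)=\rho^{-1}\int f\,d\mu$ is the spectrum seen with resolution $\sigma$. We write $f$ as a Cauchy integral over the two lines ${\rm Im}\,\zeta=\pm\eta$. On each of them $\int|f|=e^{\eta^2/2\sigma^2}$, and (9) yields our first result.

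*At any density and temperature, for every real $\lambda$ and every $\sigma>0$,*

$$
\rho D_\sigma(\lambda)=\sum_{k\ge0}\frac1{k!}\int f^c\,\rho_{k+1}\,dX. \tag{11}
$$

*For any $a>0$ and $\eta\ge\eta(a)$, the modulus of the $k$-th term is at most $(2\xi/\pi\eta)\,e^{\eta^2/2\sigma^2}(K\xi a^d)^k$.*

The series therefore converges faster than any geometric one, uniformly in $\lambda$, and it determines $\mu$ as $\sigma\to0$. For soft spheres we may choose $\eta=\sigma\sqrt k$, which bounds the term of order $k\geq1$ by $(z/\sigma)\,[Cz(\sigma\sqrt k)^{-d/p}]^k$. Thus $n$ terms resolve the whole spectrum down to $\sigma\sim z^{p/d}n^{-1/2}$, with an exponentially small error.

To remove the smoothing we must bring $\zeta$ to the real axis, where (9) is of no direct use. For the rest of the letter we consider soft spheres. We use a complex dilation, an idea borrowed from quantum spectral theory and related to the contour deformations used for the Anderson model [11]. Here the dilation trades a real eigenvalue for a complex temperature.

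Let $v_d$ be the volume of the unit ball. For ${\rm Re}\,\beta\ge0$ we have $|e^{-\beta V}|\le1$ and

$$
\int|e^{-\beta V}-1|\,dx\le\int\min(2,|\beta|V)\,dx=\frac{2mv_d}{m-d}\Big(\frac{|\beta|}2\Big)^{d/m}\equiv B. \tag{12}
$$

We assume from now on that $ezB<1$. For real $\beta\geq0$ the correlation functions then have a unique thermodynamic limit, which solves the Kirkwood-Salsburg equations and is given by its activity series ([12], Theorem 4.2.3). Writing $\rho_n=\sum_{j\ge0}z^{n+j}\rho_{n,j}$, with $\rho_{0,j}=\delta_{j0}$, these equations read

$$
\rho_{n,j}(x_1,\dots,x_n)=e^{-\beta\sum_{i>1}V(x_1-x_i)}\sum_{l=0}^j\frac1{l!}\int\rho_{n-1+l,\,j-l}(x_2,\dots,x_n,y_1,\dots,y_l)\prod_{i=1}^l\big(e^{-\beta V(x_1-y_i)}-1\big)\,dy_i .
$$

We use them to define $\rho_{n,j}$ for complex $\beta$. By induction on $n+j$, the coefficients are analytic for ${\rm Re}\,\beta>0$ and satisfy

$$
|\rho_{n,j}|\le e^{n+j}B^j,\qquad \rho_{n,j}(tX;\beta)=t^{dj}\rho_{n,j}(X;t^{-m}\beta)\quad(t>0). \tag{13}
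$$

Inserting the activity series in (10) gives $G=-\rho/\zeta+\sum_{n\ge2}z^nG_n$, where

$$
G_n(\zeta,\beta)=\sum_{k=1}^{n-1}\frac1{k!}\int R^c_\zeta\;\rho_{k+1,\,n-1-k}\,dX. \tag{14}
$$

Put $a_\eta=[m(m+1)/|\eta|]^{1/p}$. By (5) and (13), each $G_n$ is analytic for ${\rm Im}\,\zeta>0$ and ${\rm Re}\,\beta>0$. With $\eta={\rm Im}\,\zeta$, Eq. (9) gives

$$
|G_n|\le\frac{2e^n}{\eta}\,Ka_\eta^d\,\big(B+Ka_\eta^d\big)^{n-2}. \tag{15}
$$

The expansion of $G$ is thus valid for ${\rm Im}\,\zeta>\lambda_*$, where

$$
\lambda_*=m(m+1)\Big(\frac{eKz}{1-ezB}\Big)^{p/d}.
$$

The Hessian is homogeneous of degree $-p$ in the positions. The change of variables $X\to tX$ in (14) therefore gives

$$
G_n(\zeta,\beta)=t^{\,p+d(n-1)}\,G_n(t^p\zeta,\,t^{-m}\beta). \tag{16}
$$

The right side is analytic in $\ln t$. Hence (16) remains true for $t=e^{i\theta}$, provided $0<\arg\zeta+p\theta<\pi$ and $m|\theta|<\pi/2$. Because $m<p$, we may take $\theta=\pi/2p$ for every $\zeta$ in the open first quadrant.

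With this choice $t^p\zeta=i\zeta$. The right side of (16) continues $G_n$ to the whole half-plane ${\rm Re}\,\zeta>0$, and the continuation obeys (15) with $\eta={\rm Re}\,\zeta$ and the same $B$. The continued series thus converges to an analytic function in ${\rm Re}\,\zeta>\lambda_*$. This function equals $G$ where also ${\rm Im}\,\zeta>\lambda_*$. By the identity theorem it equals $G$ in the whole upper part of that half-plane, so that it continues $G$ across the real axis. The choice $\theta=-\pi/2p$ does the same for ${\rm Re}\,\zeta<-\lambda_*$. Stieltjes inversion now gives our main result.

*For soft spheres with $m>d$, $\beta\ge0$ and $ezB<1$, the spectrum has a real-analytic density on $|\lambda|>\lambda_*$, given by*

$$
\rho D(\lambda)=\sum_{n\ge2}z^nD_n(\lambda),\qquad D_n(\lambda)=\frac1\pi\,{\rm Im}\Big[t^{\,p+d(n-1)}G_n\big(i|\lambda|,\,t^{-m}\beta\big)\Big],\qquad t=e^{i\pi\,{\rm sgn}(\lambda)/2p}. \tag{17}
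$$

*With $\vartheta=ez(B+Ka_\lambda^d)<1$, the terms satisfy*

$$
|z^nD_n(\lambda)|\le\frac{2e^2z^2Ka_\lambda^d}{\pi|\lambda|}\;\vartheta^{\,n-2}. \tag{18}
$$

Each $D_n$ is an absolutely convergent integral over $n-1$ positions. It involves the resolvents of at most $n$ particles at an imaginary argument, so that it contains no small denominators. Since $\lambda_*=O(\rho^{p/d})$, every fixed $\lambda\ne0$ is covered when the density is low enough.

The first term is explicit. An isolated pair has one eigenvalue $2V''=\kappa_+r^{-p}$, then $d-1$ eigenvalues $2V'/r=-\kappa_-r^{-p}$, and $d$ zero modes. Here $\kappa_+=2m(m+1)$ and $\kappa_-=2m$. Letting $\pm$ be the sign of $\lambda$, with $\nu_+=1$ and $\nu_-=d-1$, we find

$$
D_2(\lambda)=\frac{\nu_\pm v_d\,r_\lambda^d}{2p|\lambda|}\,e^{-\phi(\lambda)},\qquad r_\lambda=\Big(\frac{\kappa_\pm}{|\lambda|}\Big)^{1/p},\qquad \phi(\lambda)=\beta\Big(\frac{|\lambda|}{\kappa_\pm}\Big)^{b},\qquad b=\frac mp. \tag{19}
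$$

To pass from the activity to the density we use the equilibrium equation [8],

$$
\rho_n(X)=z^ne^{-\beta U(X)}\Big\langle e^{-\beta\sum_iW(x_i)}\Big\rangle, \tag{20}
$$

where $W(x)\ge0$ is the potential produced at $x$ by the liquid. It implies $z(1-zB)\le\rho\le z$. For $\vartheta\le1/2$ we conclude that

$$
D(\lambda)=\rho D_2(\lambda)+O\big(\rho^2a_\lambda^d\,(B+a_\lambda^d)/|\lambda|\big).
$$

The scale $\rho^{p/d}$ of the excluded band is the natural one. In the dilute limit, the weight that $\rho D_2$ assigns to $|\lambda|>\lambda_0$ exceeds one when $\lambda_0\ll\rho^{p/d}$.

We can now test the independence assumption of [3]. The first order involves a single bond, and is unaffected by it. For the next order we take $d=1$ and $\beta=0$. This is the dilute limit, since the rescaled spectrum depends only on $\beta\rho^m$, and the $G_n$ are continuous at $\beta=0$. For three particles, put $J_e=V''(r_e)$ and $c_e=J_e/(w+2J_e)$, with $w>0$ and $e=1,2,3$. Then

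$$
\det(1+A/w)=\Gamma\prod_e(1+2J_e/w),\qquad \Gamma=1-c_1c_2-c_1c_3-c_2c_3-2c_1c_2c_3 .
$$

Symmetrizing (14) over the choice of particle $0$ gives $G_3(-w)=\frac16\partial_w\int\ln\Gamma\,dX$. The integral converges, because $\ln\Gamma$ is bounded apart from an integrable singularity at triple collisions, and is $O(c_1c_2+c_1c_3+c_2c_3)$ at infinity. It scales as $w^{-2/p}$, and continuation to $w=\lambda e^{-i\pi}$ yields

$$
D_3(\lambda)=-\frac{I\sin(2\pi/p)}{3\pi p}\,\lambda^{-1-2/p},\qquad I=-\int\ln\Gamma\,\big|_{w=1}\,dX. \tag{21}
$$

With independent bonds the only three-particle clusters are open chains. The term of the same order is then (21) with $\Gamma$ replaced by $(1-c_1c_2)(1-c_1c_3)(1-c_2c_3)$. This product is strictly larger than $\Gamma$, so the two coefficients differ. The expansion parameter $\rho\lambda^{-1/p}$ is of order one for a typical mode however small $\rho$ is. Lowering the density therefore does not remove the discrepancy on that scale.

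We finally turn to the tails. In [3] the exponent $b$ was set to one, and an exponential tail was found numerically, with an undetermined rate. High-frequency modes have been attributed on physical grounds to close pairs [13], and pair asymptotics have been proved for a different operator, with point interactions at Poisson positions [14]. The bound (18) does not suffice here, because $D_2$ is much smaller than its right side. We prove the following.

*For fixed $z,\beta>0$ with $ezB<1$, as $\lambda\to+\infty$, and also as $\lambda\to-\infty$ if $d\ge2$,*

$$
D(\lambda)\sim\frac{y_0}{\rho}\,\frac{\nu_\pm v_d}{2p|\lambda|}\Big(\frac{\kappa_\pm}{|\lambda|}\Big)^{d/p}\exp\Big[-\beta\Big(\frac{|\lambda|}{\kappa_\pm}\Big)^{m/(m+2)}\Big],\qquad y_0=z^2\big\langle e^{-2\beta W(0)}\big\rangle. \tag{22}
$$

Almost surely $W$ is finite and continuous at the origin. By (20), then, $y_0=\lim_{x\to0}e^{\beta V(x)}\rho_2(0,x)$, and $y_0>0$. We give the proof for $\lambda>0$; for the other tail one replaces $A$ by $-A$. Constants may now depend on $z$ and $\beta$. Write $\phi=\phi(\lambda)$, and put

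$$
\Delta=\lambda/\phi\propto\lambda^{2/p},\qquad E(\lambda)=\Delta\,D_2(\lambda).
$$

The length $\Delta$ is the scale on which the tail varies, and $E$ is the expected weight of such a window. We take the test function $f(s)=e^{-(s-\lambda)^2/2\sigma^2}$, with $\Delta/2\le\sigma\le2\Delta$, and set $a=a_\sigma$. Since $\Delta\to\infty$, we have $a\to0$.

Every partial sum of the $L_e$ is bounded above by $\Lambda(X)=\kappa_+\sum_er_e^{-p}$. Since $b<1$, the function $\phi$ is subadditive, so that $\beta U(X)\ge\phi(\Lambda)$. By (20) this gives $\rho_{k+1}\le z^{k+1}e^{-\phi(\Lambda)}$. We represent $f$ by a Cauchy integral over the boundary of the half-strip ${\rm Re}\,\zeta<\Lambda+\sigma$, $|{\rm Im}\,\zeta|<\sigma$. The tree bound (5) applies on this contour with $\eta=\sigma$, and for $k\ge1$ it gives

$$
|f^c(X)|\le C^k\tau_a(X)\,\omega(\Lambda),\qquad \omega(s)=e^{-(\lambda-\sigma-s)_+^2/2\sigma^2}.
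$$

The $k$-th term of $\int f\,d\mu$ is therefore at most

$$
C^k\int\omega(s)\,e^{-\phi(s)}\,|dM(s)|,\qquad M(s)=\frac1{k!}\int_{\Lambda(X)>s}\tau_a(X)\,dX. \tag{23}
$$

If $\Lambda>s$, some pair is closer than $(k+1)^{2/p}r_s$. For each tree and each pair, we integrate first over one bond of the path that joins the pair, bounding its weight by one. This gives $M(s)\le C^ka^{d(k-1)}r_s^d$. Moreover $\tau_a$ increases when $X$ is contracted, so that $M(ts)\ge t^{-dk/p}M(s)$ for $t\ge1$. As $M$ is nonincreasing, it is locally Lipschitz, and

$$
|M'(s)|\le\frac{dk}{ps}\,M(s)\le C^ka^{d(k-1)}\,r_s^d/s. \tag{24}
$$

For $s<\lambda/2$ we have $\omega\le e^{-\phi^2/C}$, and the total mass of $|dM|$ is at most $(Ca^d)^k$. For $s>\lambda/2$ we use (24). Concavity gives $\phi(s)\ge\phi-(\lambda-s)/\Delta$ for $s\le\lambda$, whence $\int_{\lambda/2}^\infty\omega\,e^{-\phi(s)}ds\le C\Delta e^{-\phi}$. Thus (23) is at most $C^ka^{d(k-1)}E$, and the terms with $k\ge2$ add up to $o(E)$.

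The term $k=0$ is also $o(E)$, and so is the part of the term $k=1$ with $\Lambda<\lambda/2$. In the remaining part, $f^c=\nu_+f(\Lambda)/2d+O(f(0))$ and $\rho_2=(y_0+o(1))e^{-\beta V}$. Hence

$$
\int f\,d\mu=(y_0+o(1))\int_{\lambda/2}^\infty fD_2\,ds+o(E).
$$

In this range $D_2(\lambda+u\Delta)/D_2(\lambda)$ is at most $Ce^{|u|}$, and it tends to $e^{-bu}$. We apply the last formula to Gaussians of width $\Delta$ centred at $\lambda+u_0\Delta$, for each fixed real $u_0$. It shows that the Laplace transforms of the measures $e^{-u^2/2}\mu(\lambda+\Delta\,du)/E$ converge to that of $y_0e^{-bu-u^2/2}du$. These measures then converge weakly, so that $\mu([\lambda,\lambda+\Delta])\sim y_0\int_\lambda^{\lambda+\Delta}D_2$. Summing over consecutive windows,

$$
P(\lambda)\equiv\mu\big((\lambda,\infty)\big)\sim y_0\int_\lambda^\infty D_2\,ds\sim y_0E(\lambda)/b. \tag{25}
$$

It remains to differentiate (25), and for this we use analyticity. By the continuation of $G$ obtained above, $H=P/E$ extends analytically to the disc $|\zeta-\lambda|\le\lambda/2$ for large $\lambda$. It is bounded by $e^{C\phi}$ in the disc and, by (25), by a constant on the real diameter. Seen from a point with $|\zeta-\lambda|\le\Delta$, the arc of the corresponding half-disc has harmonic measure $O(\Delta/\lambda)=O(1/\phi)$. The two-constants theorem therefore gives $|H|\le C$ at all such points.

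By Vitali's theorem $H(\lambda+u\Delta)\to y_0/b$, locally uniformly in $|u|<1$, so that $\Delta H'(\lambda)\to0$. Since $E'\sim-bE/\Delta$, we obtain $\rho D=-(HE)'\sim y_0D_2$, which is (22). The surrounding liquid thus enters both tails only through the single number $y_0/\rho$.

In conclusion, the INM spectrum of a liquid can be computed from its static correlations by a convergent expansion, in any dimension and with the unstable modes included. For dilute soft spheres this expansion converges on the real axis, and it fixes the tails exactly. We have not optimized the constant $K$, so the band $|\lambda|\le\lambda_*$ is wider than the typical eigenvalue by a large factor that stays bounded as $\rho\to0$. Inside it we have the series (11) at every positive resolution, but no pointwise statement. The behaviour of $D$ at $\lambda=0$, where the stable and unstable modes meet, remains to be determined.

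---

[1] R. M. Stratt, Acc. Chem. Res. **28**, 201 (1995); T. Keyes, J. Phys. Chem. A **101**, 2921 (1997).

[2] T.-M. Wu and R. F. Loring, J. Chem. Phys. **97**, 8568 (1992); Y. Wan and R. M. Stratt, J. Chem. Phys. **100**, 5123 (1994).

[3] A. Cavagna, I. Giardina and G. Parisi, Phys. Rev. Lett. **83**, 108 (1999), cond-mat/9903155; see also cond-mat/9910289.

[4] A. Campbell and S. O'Rourke, arXiv:2210.07927.

[5] M. Mézard, G. Parisi and A. Zee, Nucl. Phys. B **559**, 689 (1999); T. S. Grigera, V. Martín-Mayor, G. Parisi, P. Urbani and P. Verrocchio, arXiv:1011.2798.

[6] S. Ciliberti *et al.*, cond-mat/0403122; S. Mossa, T. Bryk, G. Ruocco and W. Schirmacher, Sci. Rep. **13**, 21442 (2023).

[7] C. Bordenave, Random Struct. Algorithms **33**, 515 (2008).

[8] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[9] B. Błaszczyszyn, Stoch. Proc. Appl. **56**, 321 (1995); M. Duerinckx and A. Gloria, arXiv:1502.03303 and arXiv:2201.01566.

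[10] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967).

[11] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); F. Constantinescu, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 571 (1984).

[12] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[13] R. E. Larsen and R. M. Stratt, J. Chem. Phys. **110**, 1036 (1999).

[14] M. Kaminaga, T. Mine and F. Nakano, arXiv:2406.02256.
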